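\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{Recombination Number on Any Sequence of Binary Trees is EPT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Ancestral recombination graphs (ARGs) are directed acyclic graphs that describe how the genealogy of a sample changes along a chromosome. The \textsc{Recombination Number} problem takes a sequence of $t$ rooted binary trees on $n$ leaves, one for each locus, and asks for an ARG that has these local trees, in this order, and as few single-crossover recombinations as possible. We solve it in time $O(4.8^k\poly(n,t))$, where $k$ is the optimal number of recombinations. The base does not depend on the number of trees. For two trees the problem coincides with \textsc{Hybridization Number}, and a running time of $O(3.18^k n)$ is known. For three or more trees, to our knowledge no algorithm with running time $O(c^k\poly(n,t))$, also called an EPT algorithm, was known for any constant $c$. Our starting point is the notion of a tight network, which was introduced to solve \textsc{Hybridization Number} on three trees. We show that optimal ARGs can be taken to be tight for every number of trees, and that a tight ARG can be rebuilt from agreement forests of neighbouring trees and $O(k)$ further bits. The problem remains EPT when the roots of the trees are unknown. Under the Exponential Time Hypothesis it cannot be solved in time $2^{o(k)}\poly(n,t)$, even if each pair of neighbouring trees needs only one recombination. The main question left open is whether nonbinary trees also admit an EPT algorithm.
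\end{abstract}

\section{Introduction}

The ancestry of a sample of chromosomes at a single locus is a rooted tree. Different loci need not have the same tree, because a chromosome can inherit a prefix from one parent and the remaining suffix from another. Such an event is a \emph{recombination}, and the position at which the parent changes is its \emph{breakpoint}. The full history of the sample is therefore a directed acyclic graph, the \emph{ancestral recombination graph} (ARG), from which the \emph{local tree} at any locus can be read off. Finding ARGs with few recombinations has been a basic problem of computational population genetics since the work of Hein~\cite{hein90,hein93}; see~\cite{gusfield} for an overview.

Several methods estimate the local trees directly from sequence data~\cite{rent,relate}. This leaves the task of assembling them into one history, which is the subject of this article. In the \textsc{Recombination Number} problem we are given rooted binary trees $T_1,\dots,T_t$ on the same $n$ taxa. We have to find an ARG whose local tree at locus $i$ is $T_i$, for all $i$, and whose number $k$ of recombinations is minimum.

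The case $t=2$ is well understood. There is only one possible breakpoint, and the problem is the same as \textsc{Hybridization Number}. It is NP-hard~\cite{bs}, its solutions are characterized by acyclic agreement forests~\cite{baroni}, and it can be solved in time $O(3.18^k n)$~\cite{wbz}.

For $t\ge3$ it is tempting to solve each pair of neighbouring trees separately. This gives only a lower bound, because the solutions for different pairs may disagree about which of two ancestors is the older one. Song and Hein~\cite{sh} overcame this difficulty by dynamic programming over trees whose inner nodes are ranked by age. The number of rankings is superexponential in $n$. The branch-and-bound method of Lyngs{\o}, Song and Hein~\cite{lsh}, which works on sequence data, is also exact but comes with no single-exponential bound in $k$. Rasmussen and Guo~\cite{espalier} assemble ARGs from local trees using agreement forests, but do so heuristically. Fixed-parameter algorithms exist for related problems on many trees or clusters~\cite{vil,ks}. They ignore the order of the loci and so minimize a different quantity. The question is thus whether \textsc{Recombination Number} can be solved in time $O(c^k\poly(n,t))$ for a constant $c$, that is, whether it is EPT~\cite{fgw}. We know of no such result even for $t=3$.

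For \textsc{Hybridization Number}, the step from two to three trees was taken by van Iersel, Kelk, Leki\'c, Whidden and Zeh~\cite{three}, with $c=1{,}609{,}891{,}840$. Their key idea is that some optimal network is \emph{tight}: each node at which it splits is a node of an input tree. Such a network need not be searched for among all graphs. It can be glued together from the nodes of the input trees, using an agreement forest and a small \emph{wiring guess} for each piece. Their proof of tightness applies to at most three trees. They did not consider recombination.

In this article we show that the idea works for ARGs with any number of trees, and we obtain $c=4.8$. Because a recombination separates a prefix of the loci from a suffix, some optimal ARG is tight and is obtained by identifying nodes of \emph{neighbouring} trees only. The remaining difficulty is that an optimal ARG may contain recombinations that change no topology at all. They serve only to replace an ancestor by one of a different age. Each could apparently sit at any node and any breakpoint, which would cost $(nt)^{\Theta(k)}$ guesses. We prove that they can be moved until they form upward paths that start at the $O(k)$ nodes left unmatched by suitable agreement forests. It then suffices to guess the lengths of these paths. We also give an EPT algorithm for unrooted input trees, and prove that a linear exponent is optimal under the Exponential Time Hypothesis (ETH).

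Besides tightness and wiring guesses, we borrow three ideas. The use of node ages to reconcile neighbouring trees is due to Song and Hein~\cite{sh}. The three-way branching in Section~\ref{sec:forests} is that of Whidden and Zeh~\cite{wz}. Finding a possibly cyclic forest first and breaking its cycles afterwards is the strategy of the two-tree algorithm in~\cite{wbz}. We prove the versions of these tools that we need.

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:forests} lists the agreement forests from which we start. Section~\ref{sec:tight} shows that tight ARGs suffice, and Section~\ref{sec:rec} reconstructs an optimal one. Sections~\ref{sec:unrooted} and~\ref{sec:lower} treat unrooted trees and the lower bound. We conclude in Section~\ref{sec:concl}. The appendix works through an example.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set of $n\ge2$ taxa. Unless stated otherwise, a \emph{tree} is a rooted tree whose leaves are bijectively labelled by $X$ and whose $n-1$ inner nodes have two children each. For a rooted tree $T$ and a nonempty set $Y$ of its leaves, the \emph{span} $T(Y)$ is the smallest connected subgraph containing $Y$. Suppressing its nodes with one child gives $T|Y$. We regard the nodes of $T|Y$ as nodes of $T$. Equality of trees means isomorphism respecting the leaf labels. A \emph{cherry} is a pair of leaves with a common parent, and $\lca_T$ denotes the lowest common ancestor in $T$.

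An \emph{ARG} for $t$ loci is a directed acyclic multigraph $N$ with one root, in-degrees at most two, and sinks bijectively labelled by $X$. A node of in-degree two is a \emph{recombination}. It has a \emph{left} and a \emph{right} incoming edge and a breakpoint $b\in\{0,\dots,t\}$. For a locus $i$, keep the left edge of each recombination with $i\le b$ and the right edge of every other recombination. This gives a spanning tree $N_i$ of $N$. We say that $N$ \emph{explains} $\T=(T_1,\dots,T_t)$ if $N_i|X=T_i$ for all $i$. The \emph{recombination number} $r(\T)$ is the least number of recombinations in an ARG that explains $\T$.

An \emph{agreement forest} of two trees $T,T'$ is a partition $F$ of $X$ such that $T|Y=T'|Y$ for each part $Y$, and the spans of the parts are pairwise node-disjoint in $T$ and in $T'$. Its \emph{agreement matching} is
\[
\mu_F=\{(\lca_T(x,y),\lca_{T'}(x,y)) : x\ne y \text{ lie in the same part of } F\}.
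\]
This matches the inner nodes of $T|Y$ with those of $T'|Y$, for each part $Y$, so it has $n-|F|$ pairs. An inner node that is not matched is \emph{loose}. Each of the two trees has $|F|-1$ loose nodes, and we call this number the \emph{cost} of $F$ and of $\mu_F$.

\begin{lem}\label{lem:basic}
Let $\mu$ be an agreement matching of $T$ and $T'$, and let $(v,v')\in\mu$.
\begin{enumerate}
\item[(a)] The set $\mu\setminus\{(v,v')\}$ is an agreement matching, and its cost is one higher.
\item[(b)] If a child of $v$ is matched, then its partner is a proper descendant of $v'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu=\mu_F$, and let $Y$ be the part for which $v$ is an inner node of $T|Y$. For (a), split $Y$ into the taxa below one child of $v$ and the rest. In both trees this cuts an edge of the span of $Y$, so we get an agreement forest. Its matching is contained in $\mu$, has one pair fewer, and does not contain $(v,v')$.

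For (b), both children of $v$ lie in $T(Y)$. Since spans are disjoint, a matched child of $v$ is a child of $v$ in $T|Y$. Its partner is therefore a child of $v'$ in $T'|Y$.
\end{proof}

By \emph{boundary} $i$ we mean the position between loci $i$ and $i+1$. A \emph{description} for $\T$ is a sequence $(\mu_1,\dots,\mu_{t-1})$, where $\mu_i$ is an agreement matching of $T_i$ and $T_{i+1}$. Its cost is the sum of the costs of the $\mu_i$. A \emph{dating} assigns age $0$ to the leaves and a positive integer age $a(v)$ to each inner node $v$ of each $T_i$, so that every node is strictly older than its children. A description is \emph{acyclic} if some dating gives matched nodes equal ages. Equivalently, identifying matched nodes in the disjoint union of the trees creates no directed cycle. Topological sorting tests this in linear time and, if the answer is yes, gives a dating with ages at most $nt$.

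\section{Guessing the agreement forests}\label{sec:forests}

Two trees can have $n^{\Theta(j)}$ agreement forests of cost $j$, since any forest can be cut further. We first list forests that account for all others. The additional cuts are found in Section~\ref{sec:rec}.

\begin{lem}\label{lem:branch}
There is a branching procedure that, given trees $T$ and $T'$, outputs agreement matchings and has the following properties.
\begin{enumerate}
\item[(a)] Each branching step has at most three alternatives, and each run takes polynomial time.
\item[(b)] A run with $j$ branching steps outputs a matching of cost $j$.
\item[(c)] Every agreement matching of $T$ and $T'$ is contained in the output of some run.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{state} consists of a set $Y\subseteq X$ and a partition $P$ of $Y$ whose parts have disjoint spans in $T'$. A forest is \emph{admissible} for the state if it is a partition of $Y$ that refines $P$ and satisfies the conditions of an agreement forest. We start with $Y=X$ and $P=\{X\}$, and return the empty forest when $Y$ is empty. Otherwise we apply the first rule that fits.
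\begin{enumerate}
\item If $P$ has a part $\{x\}$, delete $x$, recurse, and add the part $\{x\}$ to the result.
\item Choose a cherry $\{x,y\}$ of $T|Y$. If $x$ and $y$ lie in the same part $Z\in P$ and form a cherry of $T'|Z$, delete $y$, recurse, and add $y$ to the part of the result that contains $x$.
\item Otherwise branch. In the first alternative, split $\{x\}$ off its part of $P$. In the second, split off $\{y\}$. The third exists only if $x$ and $y$ lie in the same part $Z$. In that case the path from $x$ to $y$ in $T'|Z$ contains an inner node $w$ other than its top node. Split off the set $W$ of taxa of $Z$ below the child of $w$ that is not on the path. In each alternative, recurse on the new state.
\end{enumerate}
Rules 1 and 2 delete a taxon. Rule 3 adds a part to $P$ and keeps the spans in $T'$ disjoint. By induction, the forest returned has $|P|$ parts plus one for each branching step. This proves (a) and (b).

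We now show by induction that every output is admissible, and that the matching of every admissible forest $F$ is contained in that of some output. This is immediate for Rule~1. For the other rules, note that
\begin{quote}
$(*)$ either $x$ and $y$ lie in the same part of $F$, or one of them is a singleton part.
\end{quote}
Otherwise the spans of both their parts would contain $\lca_T(x,y)$.

Consider Rule 2, and put $p=(\lca_T(x,y),\lca_{T'}(x,y))$. Suppose that one of $x,y$ is a singleton part of an admissible forest, and move it into the part of the other. The span of that part grows only by nodes on the path from $x$ to $y$. In $T$, these nodes have no descendants in $Y\setminus\{x,y\}$. In $T'$, they lie in $T'(Z)$ and have no descendants in $Z\setminus\{x,y\}$. Hence they lie in the span of no other part. In both restricted trees a leaf is replaced by the cherry $\{x,y\}$. The forest therefore stays admissible, and its matching gains exactly $p$. In particular, the outputs of Rule~2 are admissible. By $(*)$ we may also assume that $x$ and $y$ lie in the same part of $F$. Deleting $y$ then gives an admissible forest for the smaller state, with matching $\mu_F\setminus\{p\}$. We apply induction to this forest, and the rule restores $p$.

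Consider Rule 3. Its outputs are admissible because each new partition refines $P$. If $\{x\}$ or $\{y\}$ is a part of $F$, then $F$ is admissible for the first or second alternative. Otherwise $x$ and $y$ lie in one part $Y'\subseteq Z$ of $F$. They form a cherry of $T|Y'=T'|Y'$, so $Y'\cap W=\emptyset$. Moreover $w$ lies in $T'(Y')$, so no other part meets both $W$ and $Z\setminus W$. Thus $F$ is admissible for the third alternative.
\end{proof}

We run this procedure on boundaries $1,\dots,t-1$ in succession and call the resulting descriptions \emph{basic}. Together the runs form one search tree with at most three alternatives per branching step. Hence there are at most $3^j$ basic descriptions of cost $j$, and those of cost at most $k$ can be listed in time $O(3^k\poly(n,t))$. Basic descriptions need not be acyclic.

\section{Tight recombination graphs}\label{sec:tight}

Following~\cite{three}, we call an ARG explaining $\T$ \emph{tight} if each node with at least two outgoing edges is an inner node of some local tree $N_i|X$. In this section we turn an arbitrary ARG into an acyclic description, and an acyclic description into a tight ARG, without increasing the cost. For $t=2$ this is the characterization of Baroni et al.~\cite{baroni}.

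\begin{lem}\label{lem:todesc}
If an ARG $N$ with $k$ recombinations explains $\T$, then $\T$ has an acyclic description of cost at most $k$.
\end{lem}

\begin{proof}
Let $k_i$ be the number of recombinations with breakpoint $i$. The spanning trees $N_i$ and $N_{i+1}$ differ only in the edges entering these nodes. Their common edges therefore form a spanning forest with $k_i+1$ components. Let $F_i$ be the partition of $X$ induced by these components.

For each part $Y$ we have $N_i(Y)=N_{i+1}(Y)$, and these subtrees are disjoint for different parts. Thus $F_i$ is an agreement forest of $T_i=N_i|X$ and $T_{i+1}=N_{i+1}|X$ of cost at most $k_i$. Any two nodes that it matches are the same node of $N$. Give each node the length of a longest path in $N$ from it to a sink. This is a dating in which matched nodes have equal ages.
\end{proof}

For the converse, we cut every tree into time slices and join the slices of neighbouring trees along the agreement forests. Each node of the resulting graph carries an interval of loci, as in the sequentially Markov coalescent~\cite{smc}.

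\begin{lem}\label{lem:toarg}
Given the forests $F_1,\dots,F_{t-1}$ of an acyclic description of cost $k$, we can construct in polynomial time a tight ARG that explains $\T$ and has at most $k$ recombinations.
\end{lem}

\begin{proof}
Compute a dating $a$ in which matched nodes have equal ages, and let $M\le nt$ be the largest age. For a locus $i$ and a \emph{level} $\tau\in\{0,\dots,M\}$, call taxa $x,y$ equivalent if $a(\lca_{T_i}(x,y))\le\tau$. The class of $x$, tagged with $i$ and $\tau$, is the \emph{lineage} $[x,i,\tau]$. It consists of the taxa below the highest ancestor of $x$ in $T_i$ that has age at most $\tau$.

\paragraph{Nodes.}
Fix a boundary $i$. The \emph{height} of a part $Y\in F_i$ is the age of the root of its span. It is the same in $T_i$ and $T_{i+1}$. Choose one part $Y_0$ of maximum height. Put $\alpha(Y_0)=M$, and let $\alpha(Y)$ be the height of $Y$ for every other part. For each part $Y$, each $x\in Y$ and each $\tau\le\alpha(Y)$, \emph{link} $[x,i,\tau]$ with $[x,i+1,\tau]$.

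We claim that each lineage has at most one link across this boundary. Suppose that $x\in Y$ and $y\in Y'$ both create links at level $\tau$ and that $[x,i,\tau]=[y,i,\tau]$. If $Y\ne Y'$, then one of the two parts is not $Y_0$, so by the choice of $Y_0$ both have height at least $\tau$. The highest ancestor of $x$ of age at most $\tau$ is also that of $y$, and it lies in both $T_i(Y)$ and $T_i(Y')$. This is impossible. So $Y=Y'$. Then $\lca(x,y)$ has the same age in both trees, and $[x,i+1,\tau]=[y,i+1,\tau]$. The argument for lineages at locus $i+1$ is symmetric.

The nodes of $N$ are the maximal sequences of linked lineages. Each node has a level and contains exactly one lineage for each locus in some interval. At level $0$ there is one node for each taxon, and at level $M$ there is a single node, the root. These nodes cover all loci.

\paragraph{Edges.}
If a node $z$ contains $[x,i,\tau]$ with $\tau<M$, its \emph{$i$-parent} is the node containing $[x,i,\tau+1]$. Divide the interval of $z$ into maximal runs of loci with the same parent, and give $z$ one incoming edge from that parent for each run.

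Suppose that a run of $z$ ends at $i$ and another begins at $i+1$. Let $x\in Y\in F_i$ create the link of $z$ across boundary $i$. If $\tau<\alpha(Y)$, then $x$ also creates a link at level $\tau+1$, and the two parents would be equal. Hence $\tau=\alpha(Y)<M$, and so $Y\ne Y_0$. At level $\alpha(Y)$ all of $Y$ lies in one lineage, so $i$ and $Y$ determine $z$. The total number of changes of parent is therefore at most $\sum_i(|F_i|-1)=k$.

If $z$ has incoming edges $e_0,\dots,e_d$ with $d\ge1$, whose runs are separated by boundaries $b_1<\dots<b_d$, insert a path $r_d\to\dots\to r_1\to z$ of recombinations. The node $r_j$ has breakpoint $b_j$ and left edge $e_{j-1}$. Its right edge comes from $r_{j+1}$, or is $e_d$ if $j=d$. The result is an ARG with at most $k$ recombinations.

\paragraph{Local trees and tightness.}
Apart from inserted recombinations, the path in $N_i$ from a taxon $x$ up to the root visits precisely the nodes containing $[x,i,0],\dots,[x,i,M]$. Different lineages at locus $i$ lie in different nodes. Hence the sets of taxa below the nodes of $N_i|X$ are the lineages at locus $i$, and $N_i|X=T_i$.

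Finally, let $z$ be a node at level $\tau\ge1$ that is an inner node of no local tree. Then each lineage of $z$ contains just one lineage of level $\tau-1$. Every taxon that creates a link at level $\tau$ also creates one at level $\tau-1$. These lower lineages therefore lie in one node and form one run, so $z$ has one outgoing edge. Inserted recombinations also have one outgoing edge. Thus $N$ is tight.
\end{proof}

By Lemmas~\ref{lem:todesc} and~\ref{lem:toarg}, $r(\T)$ is the minimum cost of an acyclic description, and it is attained by a tight ARG.

\section{Reconstructing a tight recombination graph}\label{sec:rec}

It remains to decide which pairs to remove from a basic description $(\nu_1,\dots,\nu_{t-1})$ to make it acyclic. A \emph{wiring guess} specifies an integer $d_i(w)\ge0$ for each boundary $i$ and each node $w$ of $T_i$ or $T_{i+1}$ that is loose with respect to $\nu_i$. Its \emph{weight} is the sum of these integers. To \emph{apply} the guess, we remove from $\nu_i$, for each such $w$, all pairs that contain one of the first $d_i(w)$ proper ancestors of $w$. By Lemma~\ref{lem:basic}(a), the result is a description, and the cost rises by at most the weight.

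The next lemma shows that guesses of this restricted form suffice. Its proof chooses the nodes to be as young as possible.

\begin{lem}\label{lem:wiring}
There are a basic description, of some cost $j$, and a wiring guess of weight at most $r(\T)-j$ whose application gives an acyclic description.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:todesc}, there is an acyclic description $(\mu_1,\dots,\mu_{t-1})$ of cost at most $r(\T)$. By Lemma~\ref{lem:branch}(c), there is a basic description $(\nu_1,\dots,\nu_{t-1})$ with $\mu_i\subseteq\nu_i$ for all $i$. Let $j$ be its cost. From now on, ``matched'' and ``loose'' refer to the $\nu_i$.

Given any dating $a$, call a pair $(v,v')\in\nu_i$ a \emph{jump} at boundary $i$ if $a(v)\ne a(v')$. The older of its two nodes is then \emph{high} at boundary $i$. A dating that witnesses the acyclicity of $(\mu_1,\dots,\mu_{t-1})$ has all its jumps in the sets $\nu_i\setminus\mu_i$, so it has at most $r(\T)-j$ jumps. Among all datings with the fewest jumps, choose one that minimizes the sum of all ages.

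We claim that every node that is high at boundary $i$ has a child that is loose or high at boundary $i$. Let $(v,v')\in\nu_i$ be a jump. By the symmetry between left and right, assume that $v\in T_i$ is the high node. Suppose that the claim fails for $v$, and let $c$ be a child of $v$. If $c$ is a leaf, then $a(c)=0<a(v')$. Otherwise $c$ has a partner $c'$ in $\nu_i$ with $a(c)\le a(c')$, and $a(c')<a(v')$ by Lemma~\ref{lem:basic}(b). So both children of $v$ are younger than $v'$, and lowering the age of $v$ to $a(v')$ gives another dating. The pair $(v,v')$ is no longer a jump. The node $v$ belongs to at most one other pair, which lies in $\nu_{i-1}$, so at most one new jump arises. The number of jumps has not increased and the sum of the ages has decreased. This contradiction proves the claim.

Now let each node that is high at boundary $i$ point to one child as in the claim. Following these pointers from a high node always leads to a loose node $w$. The high nodes that lead to $w$ are the first $d_i(w)$ proper ancestors of $w$, for some $d_i(w)\ge0$. Each jump has exactly one high node, so these integers form a wiring guess whose weight is the number of jumps. Applying it removes exactly the jumps. The dating $a$ shows that the resulting description is acyclic.
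\end{proof}

The algorithm is now as follows. Given $k$, list the basic descriptions of cost $j\le k$. For each of them, apply every wiring guess of weight at most $k-j$, and test the result for acyclicity. If a test succeeds, build the ARG using Lemma~\ref{lem:toarg}.

\begin{thm}\label{thm:main}
Given $t$ rooted binary trees $\T$ on $n$ taxa and an integer $k$, we can decide in time $O(4.8^k\poly(n,t))$ whether $r(\T)\le k$ and, if so, construct an ARG that explains $\T$ with at most $k$ recombinations.
\end{thm}

\begin{proof}
Every description tested has cost at most $k$, so Lemma~\ref{lem:toarg} applies whenever a test succeeds. If $r(\T)\le k$, some test succeeds by Lemma~\ref{lem:wiring}.

For a basic description of cost $j$, a wiring guess consists of $2j$ nonnegative integers with sum at most $k-j$. There are $\binom{k+j}{2j}$ such guesses. This number is the coefficient of $z^{k-j}$ in $(1-z)^{-2j-1}$, so it is at most $z^{j-k}(1-z)^{-2j-1}$ for any $0<z<1$. Take $z=5/24=1/4.8$, for which $3z/(1-z)^2=360/361$. The number of tests is at most
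\[
\sum_{j=0}^{k}3^j\binom{k+j}{2j}
\le\frac{z^{-k}}{1-z}\sum_{j\ge0}\Bigl(\frac{360}{361}\Bigr)^{j}
=456\cdot4.8^k .
\]
Each test takes polynomial time.
\end{proof}

Trying $k=0,1,2,\dots$ finds an optimal ARG within the same time bound, with $k=r(\T)$.

\section{Unrooted trees}\label{sec:unrooted}

Local trees are often estimated without a root. Suppose that we are given unrooted binary trees $U_1,\dots,U_t$ on $n\ge3$ taxa and may root each one on any of its $2n-3$ edges. The goal is to minimize the recombination number of the rooted sequence. The analogous variant of \textsc{Hybridization Number} was studied in~\cite{uncertain}. We cannot try all $(2n-3)^t$ rootings, but the rooting of one tree leaves few choices for the next.

\begin{lem}\label{lem:roots}
Let $T$ be a rooted tree, $U$ an unrooted binary tree on the same taxa, and $j\ge1$. At most $4^{j+1}$ rootings of $U$ have an agreement forest with $T$ of cost at most $j$.
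\end{lem}

\begin{proof}
Let $R$ and $R'$ be two such rootings, on edges $e\ne e'$. An agreement forest of cost at most $j$ is induced by deleting at most $j$ edges of $T$: delete the edge above the root of each span, except for one span whose root has minimum depth. The common refinement of the two forests therefore has at most $2j+1$ parts. On each of these parts, $R$ and $R'$ agree with $T$ and hence with each other.

Let $\ell$ be the number of vertices on the path between the midpoints of $e$ and $e'$. It equals the distance between these midpoints. Choose a taxon $x_0$ beyond $e$, taxa $x_1,\dots,x_\ell$ from the subtrees hanging off the path in order, and a taxon $x_{\ell+1}$ beyond $e'$. For $p<q<s$, the restriction to $\{x_p,x_q,x_s\}$ has cherry $\{x_q,x_s\}$ in $R$ and cherry $\{x_p,x_q\}$ in $R'$. So each part contains at most two chosen taxa. This gives $\ell+2\le2(2j+1)$, that is, $\ell\le4j$.

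The midpoints of the possible root edges thus form a set of diameter at most $4j$ in a tree. They all lie within distance $2j$ of its centre, which is a vertex or a midpoint. Since degrees are at most three, there are at most $3(4^j-1)$ such midpoints in the first case and at most $4^{j+1}-3$ in the second.
\end{proof}

\begin{thm}
Given $t$ unrooted binary trees on $n$ taxa and an integer $k$, we can decide in time $O(96^k\poly(n,t))$ whether they can be rooted so that the recombination number is at most $k$ and, if so, construct the rootings and an ARG.
\end{thm}

\begin{proof}
Deleting or duplicating a locus never increases the recombination number, since it only renumbers the breakpoints. We may therefore assume that $U_i\ne U_{i+1}$ for all $i$. In any description for any rootings, the cost $k_i$ at boundary $i$ is then at least one.

Guess $k_1,\dots,k_{t-1}\ge1$ with sum at most $k$, in $\binom{k}{t-1}$ ways, and guess the rooting $T_1$. For $i=1,\dots,t-1$, use Lemma~\ref{lem:branch} to list the rootings of $U_{i+1}$ that have an agreement forest with $T_i$ of cost at most $k_i$. This takes time $O(3^k\poly(n))$. Guess $T_{i+1}$ from the list. By Lemma~\ref{lem:todesc}, every sequence of rootings with recombination number at most $k$ is generated. By Lemma~\ref{lem:roots}, the number of guesses is at most
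\[
(2n-3)\binom{k}{t-1}4^{t-1}4^k\le(2n-3)\,20^k .
\]
We apply Theorem~\ref{thm:main} to each generated sequence.
\end{proof}

\section{A lower bound}\label{sec:lower}

We now show that the exponent must be linear in $k$ under ETH, even when every pair of neighbouring trees is trivial to explain. As in the reduction from \textsc{Directed Feedback Vertex Set} to \textsc{Hybridization Number}~\cite{killer}, the hardness comes from breaking cycles.

\begin{thm}
\textsc{Recombination Number} is NP-hard, and under ETH has no algorithm with running time $2^{o(k)}\poly(n,t)$, even if $r(T_i,T_{i+1})=1$ for every $i$.
\end{thm}

\begin{proof}
Let $G=(V,E)$ be a graph with at least one edge. Create a taxon $z$ and, for each $v\in V$, two cherries $P_v$ and $Q_v$ on new taxa. Build a tree $B$ by starting with $z$ and adding the cherries one at a time, each as the sibling of the current root. The proper ancestors of $z$ form the \emph{spine}. For distinct cherries $C,D$, let $B[C,D]$ be obtained from $B$ by pruning $C$ and regrafting it on one of the two edges of $D$. The age of a cherry will mean the age of the lowest common ancestor of its two taxa.

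The sequence $\T$ starts with $B$ and continues in two phases. In the first, append $B[Q_v,P_v]$ and then $B$, for each $v\in V$. In the second, append $B[P_v,Q_u]$ and then $B$, for each ordered pair $(u,v)$ of adjacent vertices. Thus $t-1=2|V|+4|E|$. At each boundary the trees are $B$ and some $B[C,D]$. They are distinct, and $\{C,X\setminus C\}$ is an agreement forest of cost one that is acyclic for this pair. Hence $r(T_i,T_{i+1})=1$. We show that $r(\T)=t-1+\operatorname{vc}(G)$, where $\operatorname{vc}(G)$ is the minimum size of a vertex cover.

Let $S$ be a vertex cover. For $v\notin S$, give $Q_v$ age $5$ and $P_v$ age $7$ in all trees. For $v\in S$, give $P_v$ age $3$ in all trees, and give $Q_v$ age $9$ in the trees of the second phase and age $1$ in all earlier trees. In every $B[C,D]$ of the sequence, the age of $D$ exceeds that of $C$ by at least two. In the second phase this uses that $u\in S$ or $v\in S$. So the node created by regrafting can be given an age between them. Give the spine node added with the $j$th cherry age $9+j$ wherever it occurs. This is a dating. In the matchings of the forests $\{C,X\setminus C\}$, exactly $|S|$ pairs have unequal ages. Removing them gives an acyclic description of cost $t-1+|S|$.

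Conversely, take an acyclic description of cost $r(\T)$ and a dating that witnesses this. At each boundary some spine node of $B$ is loose. Suppose otherwise. Both children of a matched node lie in the span of its part, so one part contains $z$ and a taxon of every cherry. Let $c\in C$ and $d\in D$ be in this part. The restriction to $\{z,c,d\}$ has cherry $\{c,d\}$ in $B[C,D]$ but not in $B$, a contradiction.

Call a cherry \emph{broken} if its parent node in $B$ is loose at some boundary. Since each boundary has a loose spine node, at most $r(\T)-(t-1)$ cherries are broken. The two taxa of an unbroken cherry lie in the same part at every boundary, so it has the same age in all trees. If $uv\in E$ and none of $P_u,Q_u,P_v,Q_v$ is broken, the trees of $\T$ force
\[
a(P_u)>a(Q_u)>a(P_v)>a(Q_v)>a(P_u),
\]
which is impossible. Hence the vertices with a broken cherry form a vertex cover.

The reduction takes polynomial time and gives $k=O(|V|+|E|)$. \textsc{Vertex Cover} is NP-hard, and under ETH it has no algorithm with running time $2^{o(|V|+|E|)}$~\cite{ipz}. The theorem follows.
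\end{proof}

\section{Conclusions}\label{sec:concl}

For unordered trees, tightness is known only up to three trees~\cite{three}. Once the trees are ordered along a chromosome and each recombination has one breakpoint, it holds for any number of trees. An optimal ARG is then described by one agreement forest per boundary, subject to a single global acyclicity condition. Although this condition makes the problem hard on its own, the extra cuts needed to satisfy it can be placed directly above the loose nodes of a basic description. This gives a running time of $2^{O(k)}\poly(n,t)$, which is optimal under ETH up to the constant in the exponent.

Our algorithm needs binary trees. If the input trees are nonbinary and may be refined, Section~\ref{sec:tight} still applies to the refinements, but we do not know how to find suitable refinements with $2^{O(k)}$ guesses. The nonbinary case includes the classical problem of finding a minimum ARG for binary sequences with a known ancestor~\cite{gusfield}, in which each site specifies a single cluster. Whether that problem is EPT is the main open question. Trees of bounded out-degree would be a natural first step.

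It would also be interesting to lower the base. For two trees our algorithm is slower than that of~\cite{wbz}, and we do not know whether the base $3.18$ can be reached for every number of trees.

\appendix

\section{An example of constructing an ARG from its description}

Consider the trees
\[
T_1=((a,(b,(c,d))),z),\qquad T_2=(((a,b),z),(c,d)),\qquad T_3=((c,(d,(a,b))),z).
\]
We write $\langle xy\rangle$ for the lowest common ancestor of $x$ and $y$ in the tree under discussion.

\paragraph{Lemma~\ref{lem:branch}: The basic description.}
Checking the edges one by one shows that each boundary has exactly one agreement forest of cost one. These are $\{\{c,d\},\{a,b,z\}\}$ at boundary~1 and $\{\{a,b\},\{c,d,z\}\}$ at boundary~2. Each is acyclic for its own pair of trees. Together, however, they identify the three copies of $\langle ab\rangle$ and the three copies of $\langle cd\rangle$. The first of these nodes is above the second in $T_1$ and below it in $T_3$. The description is therefore cyclic, and $r(\T)\ge3$.

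\paragraph{Lemma~\ref{lem:wiring}: The wiring guess.}
At boundary~1, the loose node of $T_1$ is $w=\langle bc\rangle$, and its parent is $\langle ab\rangle$. Guess $d_1(w)=1$ and zero for the other three loose nodes. This removes the pair of nodes $\langle ab\rangle$ at boundary~1, where the forest becomes $\{\{a\},\{b,z\},\{c,d\}\}$. The following dating shows that the new description is acyclic.
\[
\begin{array}{c|llll}
T_1&\langle cd\rangle=3&\langle bc\rangle=4&\langle ab\rangle=5&\langle az\rangle=6\\
T_2&\langle ab\rangle=1&\langle cd\rangle=3&\langle az\rangle=6&\langle cz\rangle=7\\
T_3&\langle ab\rangle=1&\langle ad\rangle=2&\langle cd\rangle=3&\langle cz\rangle=7
\end{array}
\]

\paragraph{Lemma~\ref{lem:toarg}: The ARG.}
The parts of maximum height are $\{b,z\}$ at boundary~1 and $\{c,d,z\}$ at boundary~2. Each other part contributes one recombination. Two have breakpoint~1, one directly above $a$ and one directly above $\langle cd\rangle$. The third has breakpoint~2 and lies directly above the node $\langle ab\rangle$ of age~1. Hence $r(\T)=3$, although the two neighbouring pairs need only one recombination each.

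\end{document}
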